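\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amscd}

\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\F_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\st}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary*}{Corollary}

\begin{document}

\title[$T$-groups of Galois Extensions]{The $T$-groups of Arbitrary
Galois Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\parskip 9pt plus 3pt

Fix a prime $p$, and let $\xi_p$ denote a primitive $p$th root of
unity. One approach to the absolute Galois groups $G_F$ of fields is
to classify their canonical quotients, such as the quotient
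\begin{equation*}
    T_{E/F}=G_F/G_E^p[G_E,G_E]
\end{equation*}
attached to a Galois extension $E/F$. Benson, Lemire, Min\'a\v{c} and
Swallow did this when $[E:F]=p$ and either $\xi_p\in F$ or $\chr F=p$
\cite[Theorem A.2]{BLMS}. We classify the groups $T_{E/F}$, up to a
free module factor, for all Galois extensions, finite or infinite, of
all fields. For finite extensions of countable Hilbertian fields the
classification is up to isomorphism. Section~\ref{se:t} extracts a
necessary condition from Hilbert's Theorem 90, and
section~\ref{se:real} builds fields showing that it is sufficient.
Section~\ref{se:not} proves that, for pro-$p$ Galois groups, the free
factor can be omitted only in degree at most $p$, and that our bound
on its rank is optimal.

Let $G$ be a profinite group. A \emph{$T$-group over $G$} is a
profinite group $T$ with an epimorphism $T\to G$ whose kernel $N$ is
abelian and killed by $p$. Isomorphisms are taken over $G$. We write
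$w(T)$ for the number of open subgroups of $T$, and for a cardinal
$\kappa$ we put
\begin{equation*}
    T\st\kappa=\Fp[[G]]^\kappa\rtimes T.
\end{equation*}
The \emph{Fox module} $Y(T)$ is the module of $N$-coinvariants of the
augmentation ideal of $\Fp[[T]]$. It comes with a natural map
$\partial\colon Y(T)\to\Fp[[G]]$. A profinite $\Z_p[[G]]$-module $Y$
is \emph{flasque} if its coinvariants $Y_H$ are torsion-free for all
open $H\subset G$. For lattices over a finite group this is the usual
notion \cite{CS}. We call $T$ \emph{admissible} if $\partial$ is the
reduction modulo $p$ of a module map $Y\to\Z_p[[G]]$ with $Y$ flasque.

\begin{theorem}\label{th:1}
    Let $T$ be a $T$-group over a profinite group $G$, and let
    $\kappa\ge w(T)$ be an infinite cardinal. The following are
    equivalent.
    \begin{enumerate}
        \item $T\st1$ is admissible.
        \item $T\st\lambda\simeq T_{E/F}$ for some cardinal $\lambda$
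        and some Galois extension $E$ of some field $F$.
        \item $T\st\kappa\simeq T_{E/F}$ with $F\supset\Q(\xi_p)$
        Hilbertian and $|F|\le\kappa$.
    \end{enumerate}
    If $G$ is a pro-$p$-group, they are also equivalent to
    \begin{enumerate}
        \item[(4)] $T\st\kappa\simeq T_{E/F}$ with $F\supset\Q(\xi_p)$
        and $G_F$ a pro-$p$-group.
    \end{enumerate}
    If $G$ is finite, they are also equivalent to
    \begin{enumerate}
        \item[(5)] $Y(T)\simeq Y/pY$ for some flasque module $Y$.
    \end{enumerate}
\end{theorem}

\begin{corollary*}
    Let $T$ be a $T$-group over a finite group $G$.
    \begin{enumerate}
        \item[(a)] Suppose that $T$ is infinite and that
        $(\Fp G)^{w(T)}$ is a direct factor of the module $N$. Then
        $T$ is isomorphic to some $T_{E/F}$ if and only if
        \textup{(5)} holds.
        \item[(b)] $T\simeq T_{E/F}$ for some countable Hilbertian
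        field $F$ if and only if $w(T)=\aleph_0$, the module
        $(\Fp G)^{\aleph_0}$ is a direct factor of $N$, and
        \textup{(5)} holds.
    \end{enumerate}
\end{corollary*}

When $|G|=p$ the indecomposable flasque lattices are $\Z_p$ and
$\Z_pG$. For finite $T$, condition (5) then says that a generator of
$G$ acts on $Y(T)$ with Jordan blocks of sizes $1$ and $p$ only. This
one condition replaces the three in \cite[Theorem A.2]{BLMS}.

Theorem~\ref{th:1} also determines how far the restrictions on
relators in \cite[Theorem A.1]{BLMS} can be taken. Let $\Gamma$ be a
pro-$p$-group, $\Delta$ an open normal subgroup with Frattini subgroup
$\Phi(\Delta)$, and $T=\Gamma/\Phi(\Delta)$. Then $Y(T)$ is presented
over $\Fp[\Gamma/\Delta]$ by the Fox derivatives of the relators of
$\Gamma$, and adjoining $\kappa$ free generators which lie in $\Delta$
turns $T$ into $T\st\kappa$. If (5) fails, then $\Gamma$ is not the
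maximal pro-$p$ Galois group of any field. By (4), this test contains
every criterion which depends only on $T\to\Gamma/\Delta$ and persists
when such generators are adjoined, as those of
\cite[Theorem A.1]{BLMS} do.

One would like to have Theorem~\ref{th:1} with no free factor. That
statement is false. Call $T$ \emph{realizable} if $T\simeq T_{E/F}$
with $\xi_p\in F$ or $\chr F=p$.

\begin{theorem}\label{th:2}
    \
    \begin{enumerate}
        \item Let $G$ be a pro-$p$-group. All admissible $T$-groups
        over $G$ are realizable if and only if $|G|\le p$.
        \item For each infinite cardinal $\kappa$ there is an
        admissible $T$ over $(\Z/p^2)^\kappa$ with $w(T)=\kappa$ such
        that $T\st\lambda$ is realizable for no $\lambda<\kappa$.
        \item Let $G=(\Z/p)^2$ if $p>2$ and $G=(\Z/2)^3$ if $p=2$.
        There is a finite admissible $T$ over $G$ such that $T\st n$
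        is realizable for no finite $n$.
    \end{enumerate}
\end{theorem}

Work after \cite{BLMS} has mostly described the module
$E^\times/E^{\times p}$ for particular Galois groups. Min\'a\v{c},
Schultz and Swallow treat cyclic $p$-groups \cite{MSS1}, also modulo
$p^m$ \cite{MSS2}, and with Chemotti the Klein four-group \cite{CMSS}.
Pstr\k{a}gowski's recent proof of the Elementary Type Conjecture
\cite{P} gives a recursive description of the finite $p$-groups
$T_{E/F}$ with $\xi_p\in F$. We use that preprint only for
Theorem~\ref{th:2}(3), which shows that fields with finitely many
$p$th-power classes do not account for Theorem~\ref{th:1}. We do not
classify up to isomorphism the infinite groups $T_{E/F}$ whose free
factor has rank less than $w(T_{E/F})$.

The necessity of our condition is a form of the formal Hilbert 90
property studied in \cite{DF,EQ,MSc1,QW}. The main new point is its
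sufficiency. The closest result in spirit is the theorem of Merkurjev
and Scavia \cite{MSc2} that, given enough roots of unity, Kummer
theory accounts for all negligible classes of degree two. The module
$M$ of section~\ref{se:real} is a relative version of their Hilbert 90
module \cite{MSc1}. Our fields are built from Saltman's twisted
multiplicative invariant fields \cite{Sa}, iterated in the manner of
Merkurjev's towers of function fields.

\section{$T$-groups and Fox Modules}\label{se:t}

The proofs apply equally to deeper quotients of $G_F$. Let $q$ be one
of $p,p^2,\dots$ or $0$, and put $R=\Z_p/q\Z_p$. We write $A[q]$ for
the subgroup of an abelian group $A$ killed by $q$, so that $A[0]=A$,
and $\mu_q$ for $\mu_{p^\infty}[q]$. A \emph{$T$-group of level $q$}
is an extension of $G$ by an abelian pro-$p$-group $N$ killed by $q$.
We define $T\st\kappa$, $Y(T)$ and admissibility as before, with $R$
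in place of $\Fp$ and reduction modulo $q$.

If $\Gamma\to G$ is an epimorphism with kernel $\Delta$, then
\emph{its $T$-group} is the quotient of $\Gamma$ in which $\Delta$ is
replaced by its maximal abelian pro-$p$-quotient killed by $q$. For
$G_F\to\Gal(E/F)$ we again denote this group by $T_{E/F}$.
Theorem~\ref{th:1} is the case $q=p$ of the following.

\begin{theorem}\label{th:q}
    Theorem~\ref{th:1} holds at every level $q$, with these changes:
    in \textup{(2)}, either $\chr F=p$ or $\mu_q\subset F(\xi_p)$; in
    \textup{(3)} and \textup{(4)}, $F\supset\Q(\mu_q)$; and in
    \textup{(5)}, $Y(T)\simeq Y/qY$.

    For $q=0$ and any $G$, conditions \textup{(1)--(3)} hold if and
    only if the abelianization of every open subgroup of $T$
    containing $N$ has no $p$-torsion.
\end{theorem}

We work with Pontrjagin duals, denoted by ${}^\vee$. Put
$D=\Q_p/\Z_p$ and $D_q=D[q]$. A discrete $\Gamma$-module is
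\emph{acyclic} if its cohomology in positive degrees vanishes on all
open subgroups, and hence on all closed subgroups. For an abelian
group $A$, let $C(\Gamma,A)$ be the module of locally constant
functions $\Gamma\to A$, with $(\gamma f)(x)=f(\gamma^{-1}x)$. It is
acyclic. For a discrete module $B$, the $\Gamma$-maps
$B\to C(\Gamma,A)$ correspond to the group homomorphisms
$\nu\colon B\to A$ by
\begin{equation}\label{eq:adj}
    b\mapsto\bigl(x\mapsto\nu(x^{-1}b)\bigr).
\end{equation}
In particular $C(\Gamma,A)$ is injective if $A$ is divisible, and the
identity of $B$ gives an embedding $B\subset C(\Gamma,B)$.

The dual of $\partial$ is the natural map
\begin{equation*}
    \delta\colon C(G,D_q)\longrightarrow
    X(T):=\bigl(C(T,D_q)/D_q\bigr)^N,
\end{equation*}
where $D_q$ denotes the constant functions. Thus $T$ is admissible if
and only if it has a \emph{lift}: a discrete $p$-primary $G$-module
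$Z$ and a $G$-map $\tilde\delta\colon C(G,D)\to Z$ such that $Z^H$ is
divisible for all open $H$, $Z[q]=X(T)$, and $\tilde\delta$ extends
$\delta$.

The first lemma is standard. Part (2) is the Magnus embedding; compare
\cite[Chapter V, \S6]{NSW}. Cohomology with no coefficients shown has
coefficients in $\Fp$.

\begin{lemma}\label{le:fox}
    Let $T$ be the $T$-group of $\Gamma\to G=\Gamma/\Delta$.
    \begin{enumerate}
        \item $X(T)=(C(\Gamma,D_q)/D_q)^\Delta$, and there is an exact
        sequence
        \begin{equation*}
            0\to D_q\to C(G,D_q)\xrightarrow{\delta}X(T)\to
            N^\vee\to0.
        \end{equation*}
        \item The pair $(X(T),\delta)$ determines $T$.
        \item For a profinite $R[[G]]$-module $P$ we have
        $X(P\rtimes T)=X(T)\oplus P^\vee$, with structure map
        $(\delta,0)$.
        \item If $q=p$, then $X(T)^G=H^1(\Gamma)$ and
        \begin{equation*}
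            H^1(G,X(T))=\ker\bigl(H^2(\Gamma)\to H^2(\Delta)\bigr).
        \end{equation*}
        Up to sign, these identifications respect cup products with
        elements of $H^1(G)$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (1). Put $\Sigma=C(\Gamma,D_q)/D_q$. The $\Delta$-cohomology of
    $0\to D_q\to C(\Gamma,D_q)\to\Sigma\to0$ gives the sequence with
    $\Sigma^\Delta$ as third term, since $\Hom(\Delta,D_q)=N^\vee$.
    The same holds with $T$ in place of $\Gamma$, so the natural map
    $X(T)\to\Sigma^\Delta$ is bijective by the five lemma.

    (2). By the dual of (1), $n\mapsto n-1$ identifies $N$ with
    $\ker\partial$. The homomorphism $t\mapsto(t-1,\bar t)$ from $T$
    to
    \begin{equation*}
        \{(y,g)\in Y(T)\rtimes G:\partial y=g-1\}
    \end{equation*}
    is therefore bijective on the kernels of the projections onto $G$,
    and so is an isomorphism.

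    (3). The maps $T\to P\rtimes T\to T$ make $X(T)$ a summand of
    $X(P\rtimes T)$, compatibly with $\delta$. By (1) the complement
    is $P^\vee$.

    (4). We have $H^i(\Gamma,\Sigma)=H^{i+1}(\Gamma)$ for $i\ge0$, and
    $H^1(\Delta,\Sigma)=H^2(\Delta)$. Now apply inflation-restriction
    to $\Sigma$. Inflation and connecting maps commute with cup
    products up to sign.
\end{proof}

For a continuous character $\theta\colon\Gamma\to1+q\Z_p$, let
$D(\theta)$ be $D$ with $\Gamma$ acting through $\theta$. We regard it
as a submodule of $C(\Gamma,D)$ by \eqref{eq:adj}.

\begin{lemma}\label{le:nec}
    If $H^1(U,D(\theta))$ is divisible for all open subgroups
    $U\supset\Delta$ of $\Gamma$, then
    \begin{equation*}
        Z_\theta=\bigl(C(\Gamma,D)/D(\theta)\bigr)^\Delta,
    \end{equation*}
    with the natural map from $C(G,D)$, is a lift of the $T$-group of
    $\Gamma\to G$. In particular $T_{E/F}$ is admissible whenever
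    $\chr F=p$ or $\mu_q\subset F(\xi_p)$.
\end{lemma}

\begin{proof}
    For $H=U/\Delta$ the exact sequence
    \begin{equation}\label{eq:div}
        C(\Gamma,D)^U\to Z_\theta^H\to H^1(U,D(\theta))\to0
    \end{equation}
    has divisible ends, so $Z_\theta^H$ is divisible. Since
    $D(\theta)$ is divisible and $D(\theta)[q]$ consists of the
    constants $D_q$, Lemma~\ref{le:fox}(1) gives $Z_\theta[q]=X(T)$.

    Now let $\Gamma=G_F$. If $\chr F=p$, take $\theta=1$. Then
    $H^1(U,D)$ is divisible because $H^2(U)=0$. Otherwise let $\theta$
    be the projection of the cyclotomic character to $1+p\Z_p$. It
    agrees with the cyclotomic character on $G_{F(\xi_p)}$, which has
    index prime to $p$, and so it takes values in $1+q\Z_p$. For
    $U=G_K$, restriction and corestriction make $H^1(U,D(\theta))$ a
    summand of $H^1(G_{K(\xi_p)},\mu_{p^\infty})$. By Hilbert 90 the
    latter is the divisible group $K(\xi_p)^\times\otimes D$.
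\end{proof}

\begin{lemma}\label{le:cancel}
    \
    \begin{enumerate}
        \item If $T$ is admissible, so are $T\st\lambda$ for all
        $\lambda$ and $R[[G/H]]\rtimes T$ for all closed $H\subset G$.
        \item Suppose that $G$ is finite or $q=0$. If
        $Y(T)\simeq Y/qY$ with $Y$ flasque, then $T$ is admissible.
        \item If some $T\st\lambda$ is admissible, then
        $Y(T)\simeq Y/qY$ with $Y$ flasque, and $T\st1$ is admissible.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (1). Add $C(G,D)^{(\lambda)}$ or $C(G/H,D)$ to a lift, and use
    Lemma~\ref{le:fox}(3). Here $A^{(\lambda)}$ denotes a direct sum.

    (2). This is trivial for $q=0$. For finite $G$ the module $C(G,A)$
    is induced from $A$, so $\delta$ corresponds to a group
    homomorphism $D_q\to Y^\vee$. This extends to $D$ because $Y^\vee$
    is divisible.

    (3). We use the following observation. If a homomorphism of
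    divisible $p$-primary groups is surjective on $p$-torsion, then
    its kernel is divisible. Indeed, an element of the kernel has the
    form $pz$, and $z$ can be moved into the kernel by adding an
    element killed by $p$.

    Let $(Z,\tilde\delta)$ be a lift of $T\st\lambda$ and put
    $A=D^{(\lambda)}$, so that $Z[q]=X(T)\oplus C(G,A[q])$. By
    injectivity the second projection extends to a $G$-map
    $\phi\colon Z\to C(G,A)$. The observation shows that
    $(\ker\phi)^H$ is divisible for all open $H$, and
    $(\ker\phi)[q]=X(T)$. So we may take $Y=(\ker\phi)^\vee$.

    For the last assertion we may assume, by (1) and (2), that
    $\lambda\ge1$ and $q\ne0$. As $\phi\tilde\delta$ kills the
    $q$-torsion of the divisible module $C(G,D)$, we have
    $\phi\tilde\delta=q\epsilon$ for a $G$-map $\epsilon$. The group
    $\ker\tilde\delta$ has $p$-torsion $D[p]$, so it is isomorphic to
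    a subgroup of $D$. Hence the values $\epsilon(f)(1)$, for
    $f\in\ker\tilde\delta$, lie in a summand $A_1\simeq D$ of $A$. By
    equivariance $\epsilon(\ker\tilde\delta)\subset C(G,A_1)$.

    Let $\phi'$ and $\epsilon'$ be the composites of $\phi$ and
    $\epsilon$ with the projection to $C(G,A/A_1)$. By injectivity
    $\epsilon'=\psi\tilde\delta$ for a $G$-map
    $\psi\colon Z\to C(G,A/A_1)$. Then $Z'=\ker(\phi'-q\psi)$ contains
    $\im\tilde\delta$, each $Z'^H$ is divisible by the observation,
    and $Z'[q]=X(T)\oplus C(G,A_1[q])$. So $Z'$ is a lift of $T\st1$.
\end{proof}

\section{Realizing $T$-groups}\label{se:real}

In this section $\kappa\ge w(G)$ is an infinite cardinal. We show that
any module satisfying Hilbert 90 is the quotient of the multiplicative
group of a field by an acyclic submodule.

\begin{proposition}\label{pr:field}
    Let $M$ be a discrete $\Z_{(p)}G$-module with $|M|\le\kappa$ and
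    $H^1(H,M)=0$ for all open $H\subset G$, and let
    $\iota\colon\mu_q\to M^G$ be a homomorphism. Then there are a
    field $F\supset\Q(\mu_q)$ with $|F|\le\kappa$, a Galois extension
    $E/F$ with group $G$, and an exact sequence of $G$-modules
    \begin{equation*}
        0\to Q\to E^\times\xrightarrow{r}M\to0
    \end{equation*}
    in which $r$ extends $\iota$ and $Q$ is acyclic. The field $F$ may
    be taken Hilbertian. If $G$ is a pro-$p$-group, one may instead
    take $G_F$ to be a pro-$p$-group.
\end{proposition}

Fix $M$ and $\iota$. A \emph{marked field} $(K,r)$ consists of a field
$K\supset\Q(\mu_q)$ with $|K|\le\kappa$, an action of $G$ on $K$ over
$\Q(\mu_q)$ with open stabilizers, and a $G$-map
$r\colon K^\times\to M$ extending $\iota$.

\begin{lemma}\label{le:extend}
    Let $(K,r)$ be a marked field and $B\supset K^\times$ a discrete
    $G$-module with $|B|\le\kappa$ and $B/K^\times$ free abelian. Let
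    $r_B\colon B\to M$ be a $G$-map extending $r$. Then there is a
    marked field $(K',r')$ extending $(K,r)$ such that $B$ is a
    submodule of $K'^\times$ and $r'$ extends $r_B$. Moreover $K'$ is
    the rational function field over $K$ on any lift to $B$ of a basis
    of $B/K^\times$.
\end{lemma}

\begin{proof}
    The group $G$ acts with open stabilizers on the ring
    $K\otimes_{\Z[K^\times]}\Z[B]$. This is a Laurent polynomial ring
    over $K$ on any such lift of a basis, so it is a unique
    factorization domain with unit group $B$. Let $K'$ be its fraction
    field. Then $K'^\times/B$ is free abelian on the nonzero principal
    prime ideals, which $G$ permutes.

    In each orbit choose an ideal $(f)$, with open stabilizer $H$. The
    cocycle $h\mapsto r_B(h(f)/f)$ of $H$ equals $h\mapsto hm-m$ for
    some $m\in M$. Extend $r_B$ to a homomorphism $r'$ by setting
    $r'(g(f))=gm$, where $g$ runs through representatives of $G/H$.
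    For $h\in H$ we get $r'(gh(f))=g(hm-m)+gm=ghm$. Thus $r'(g(f))=gm$
    for all $g\in G$, and $r'$ is equivariant.
\end{proof}

\begin{lemma}\label{le:hull}
    Every discrete $G$-module $Q$ with $|Q|\le\kappa$ embeds in an
    acyclic module $Q'$ with $|Q'|\le\kappa$ and $Q'/Q$ free abelian.
\end{lemma}

\begin{proof}
    By N\"obeling's theorem \cite{No}, $C(G,\Z)$ is free abelian. So
    if a discrete module $L$ is free abelian, then so is
    $C(G,L)=C(G,\Z)\otimes L$, and so is $C(G,L)/L$, which as a group
    is the kernel of evaluation at $1$.

    Write $Q=P/L$, where $P$ is a sum of at most $\kappa$ modules
    $\Z[G/H]$ with $H$ open. Let $P'$ be the pushout of
    $P\leftarrow L\to J:=C(G,L)$. It is free abelian, as an extension
    of $J/L$ by $P$, and $P'/J=Q$. Using $J\subset P'\subset C(G,P')$,
    put $Q'=C(G,P')/J$. This is a quotient of an acyclic module by an
    acyclic submodule, and $Q'/Q=C(G,P')/P'$ is free abelian.
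\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:field}]
    Let $G$ act trivially on $K_0=\Q(\mu_q)$. The $p$-primary torsion
    subgroup $\mu_q$ of $K_0^\times$ is pure, and is finite or
    divisible. Hence it is a direct factor, and $\iota$ extends to a
    marking of $K_0$. Choose a faithful module $P$ which is a sum of
    at most $\kappa$ modules $\Z[G/H]$, $H$ open, and which maps onto
    $M$. Lemma~\ref{le:extend} with $B=K_0^\times\oplus P$ gives a
    marked field $(K_1,r_1)$ with faithful action and $r_1$
    surjective.

    Given $(K_n,r_n)$, let $Q_n=\ker r_n$ and take $Q_n'$ as in
    Lemma~\ref{le:hull}. Let $B$ be the direct sum of the pushout of
    $K_n^\times\leftarrow Q_n\to Q_n'$ and a trivial module $\Z t_n$.
    Extend $r_n$ to $B$ by zero on $Q_n'$ and on $t_n$.
    Lemma~\ref{le:extend} gives $(K_{n+1},r_{n+1})$ with
    $Q_n\subset Q_n'\subset Q_{n+1}$.

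    Let $(E,r)$ be the union of the $(K_n,r_n)$, and let $F=E^G$. The
    action is faithful with open stabilizers, so $E/F$ is Galois with
    group $G$. The kernel of $r$ is $\bigcup Q_n'$, which is acyclic.

    We check that $F$ is Hilbertian. Put $F_n=K_n^G$. As $E$ is purely
    transcendental over $K_n(t_n)$, the field $F_n(t_n)=K_n(t_n)^G$ is
    algebraically closed in $F$. Finitely many irreducible polynomials
    $f_i(t,x)\in F(t)[x]$ are all defined over $F_n$ for large $n$.
    The $f_i(t_n,x)$ are then irreducible over $F_n(t_n)$, and hence
    over $F$.

    Finally, suppose that $G$ is a pro-$p$-group. For the second
    variant, enlarge $(K_n,r_n)$ before each step as follows. Let
    $F_n'$ be the fixed field of a $p$-Sylow subgroup of $G_{F_n}$. It
    is linearly disjoint from $K_n$ over $F_n$, so $G$ acts on
    $K_nF_n'$ with fixed field $F_n'$. Each nonzero $x\in K_nF_n'$
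    lies in a field $L=K_nF''$ with $F''\subset F_n'$ finite over
    $F_n$. The element
    \begin{equation*}
        [L:K_n]^{-1}\,r_n(N_{L/K_n}x)\in M
    \end{equation*}
    is defined because $[L:K_n]$ is prime to $p$, and it is
    independent of $L$. This gives a marking of $K_nF_n'$ extending
    $r_n$. Now $F=\bigcup F_n'$, so every polynomial over $F$ has a
    $p$-group as Galois group.
\end{proof}

\begin{lemma}\label{le:inj}
    A divisible, $p$-primary, acyclic $G$-module $I$ is injective
    among discrete $p$-primary $G$-modules.
\end{lemma}

\begin{proof}
    Every nonzero discrete $p$-primary module has a finite simple
    submodule $S$. By Zorn's lemma it is enough to show that
    $\Ext^1_G(S,I)=0$ for such $S$. As $I$ is divisible, this group is
    $H^1(G,\Hom(S,I[p]))$, and $I[p]$ is acyclic. Over a $p$-Sylow
    subgroup of $G$ the module $\Hom(S,I[p])$ has a finite filtration
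    with quotients $I[p]$, so its first cohomology vanishes there.
    Restriction to that subgroup is injective.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:1} and~\ref{th:q}]
    Each of (3) and (4) implies (2). By Lemmas~\ref{le:nec}
    and~\ref{le:cancel}, (2) implies (1), and (1) is equivalent to (5)
    if $G$ is finite or $q=0$. For $q=0$, condition (5) says that all
    $X(T)^H$ are divisible. By \eqref{eq:div} with $\Gamma=T$ and
    $\theta=1$, this means that $\Hom(U,D)$ is divisible for all open
    $U\supset N$, which is the last condition of Theorem~\ref{th:q}.
    It remains to deduce (3) and (4) from (1).

    \emph{The module $M$}. By Lemma~\ref{le:cancel}(1), the group
    $T'=T\st\kappa$ has a lift $(Z,\tilde\delta)$. Since
    $Z[p]\subset X(T')$, we have $|Z|\le\kappa$. For each open $H$ and
    each $z\in Z^H$, choose a homomorphism $\Q\to Z^H$ with
    $1\mapsto z$, and extend it to a $G$-map $\Q[G/H]\to Z$. Let
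    $\pi\colon W\to Z$ be the sum of all these maps, and let $M$ be
    the kernel of
    \begin{equation*}
        \tilde\delta+\pi\colon C(G,D)\oplus W\to Z.
    \end{equation*}
    The source is acyclic and the map is surjective on $H$-invariants,
    so $H^1(H,M)=0$ for all open $H$. Moreover $M$ is a
    $\Z_{(p)}$-module of cardinality at most $\kappa$ containing the
    constants $D_q$. Choose an isomorphism $\iota\colon\mu_q\to D_q$,
    and take $E/F$, $r$ and $Q$ from either variant of
    Proposition~\ref{pr:field}. We show that $T_{E/F}\simeq T'$.

    \emph{Comparing the lifts}. By \eqref{eq:adj}, the component
    $E^\times\to C(G,D)$ of $r$ corresponds to a homomorphism
    $\nu\colon E^\times\to D$ extending $\iota$. Extend $\nu$ to
    $\bar F^\times$. It is injective on $\mu_p$, so it maps
    $\mu_{p^\infty}$ isomorphically onto $D$. The associated map
    $\bar F^\times\to C(G_F,D)$ therefore carries $\mu_{p^\infty}$
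    isomorphically onto $D(\theta)$, where $\theta$ is the cyclotomic
    character.

    Write $A[1/p]=A\otimes\Z[1/p]$. The map
    $\bar F^\times\to\bar F^\times[1/p]$ is surjective with kernel
    $\mu_{p^\infty}$. Hence there is an exact sequence
    \begin{equation*}
        0\to\bar F^\times\to C(G_F,D)\oplus\bar F^\times[1/p]\to
        C(G_F,D)/D(\theta)\to0
    \end{equation*}
    whose last map is the natural one on the first summand. Taking
    $G_E$-invariants and using Hilbert 90, we obtain the top row of
    the diagram
    \begin{equation*}
    \minCDarrowwidth14pt
    \begin{CD}
        0 @>>> E^\times @>>> C(G,D)\oplus E^\times[1/p] @>>>
        Z_\theta @>>> 0\\
        @. @VV{r}V @VV{1\oplus r[1/p]}V @VV{\rho}V @.\\
        0 @>>> M @>>> C(G,D)\oplus W @>>> Z @>>> 0.
    \end{CD}
    \end{equation*}
    Here $W=M[1/p]$, as one sees by inverting $p$ in the bottom row.
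    The left square commutes by the choice of $\nu$, and $\rho$ is the
    induced map. By the snake lemma, $Q$ embeds in $Q[1/p]$ and $\rho$
    is surjective with kernel $I=Q[1/p]/Q$. The module $I$ is
    divisible, $p$-primary and acyclic, so Lemma~\ref{le:inj} applies
    to it.

    \emph{Splitting off $I$}. Since $I$ is divisible,
    Lemma~\ref{le:nec} gives an exact sequence
    \begin{equation*}
        0\to I[q]\to X(T_{E/F})\xrightarrow{\rho}X(T')\to0.
    \end{equation*}
    The structure maps $\delta_E$ of $T_{E/F}$ and $\delta'$ of $T'$
    satisfy $\rho\delta_E=\delta'$. Both have kernel $D_q$, so
    $I[q]\cap\im\delta_E=0$. By injectivity of $I$ there is a
    retraction $X(T_{E/F})\to I[q]$ vanishing on $\im\delta_E$.
    Therefore
    \begin{equation*}
        X(T_{E/F})\simeq X(T)\oplus C(G,D_q)^{(\kappa)}\oplus I[q],
    \end{equation*}
    with structure map $(\delta,0,0)$.

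    The embedding $I\subset C(G,I)$ splits, and as a group $I$ is a
    sum of at most $\kappa$ copies of $D$. So
    $C(G,D_q)^{(\kappa)}\simeq I[q]\oplus I'$ for some $I'$. This
    module is isomorphic to the sum of countably many copies of
    itself, and hence absorbs one more copy of $I[q]$. By
    Lemma~\ref{le:fox}(2,3) we conclude that
    $T_{E/F}\simeq T\st\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary to Theorem~\ref{th:1}]
    Suppose that $P=(\Fp G)^\kappa$ is a direct factor of $N$, with
    $\kappa$ infinite. As $H^2(G,P)=0$, we have
    $T\simeq(T/P)\st\kappa$, and so $T\simeq T\st\kappa$. With
    Theorem~\ref{th:1} this gives (a) and the sufficiency in (b).

    Conversely, let $T=T_{E/F}$ with $F$ countable and Hilbertian.
    Then (5) holds and $w(T)\le\aleph_0$. A finite submodule
    $J\subset N^\vee$ defines a finite quotient $T_J$ of $T$. Over a
    Hilbertian field every finite split embedding problem with abelian
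    kernel is properly solvable \cite[Proposition 16.4.5]{FJ}. Applied
    to $\Fp G\rtimes T_J\to T_J$, this enlarges $J$ to a submodule
    $J\oplus\Fp G$ of $N^\vee$. By iteration $N^\vee$ contains
    $(\Fp G)^{(\aleph_0)}$, which is injective and hence a summand.
\end{proof}

\section{Admissible Groups That are Not Realizable}\label{se:not}

From now on $q=p$. We write $H^i(F)$ for $H^i(G_F)$, denote cup
products by juxtaposition, and, if $\xi_p\in F$, write $[x]\in H^1(F)$
for the Kummer class of $x\in F^\times$. The Merkurjev--Suslin theorem
\cite{MeSu} says in this case that $H^1(F)\otimes H^1(F)\to H^2(F)$ is
surjective, with kernel spanned by the elements $[x]\otimes[1-x]$.

Let $T_0$ be an admissible $T$-group over $G$, let $X_0=X(T_0)$, and
let $H\subset G$ be a closed subgroup. Our first two examples have the
form
\begin{equation}\label{eq:ex}
    T=\Fp[[G/H]]\rtimes T_0.
\end{equation}
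This group is admissible by Lemma~\ref{le:cancel}(1). By
Lemma~\ref{le:fox}(3) and Shapiro's lemma,
\begin{equation}\label{eq:coh}
    X(T)^G=X_0^G\oplus\Fp c,\qquad
    H^1(G,X(T))=H^1(G,X_0)\oplus H^1(H),
\end{equation}
and $vc=v|_H$ for all $v\in V_0:=H^1(G)$. All examples in this section
have $H^1(G,X(T))\ne0$. By Lemma~\ref{le:fox}(4) they cannot arise in
characteristic $p$, where $H^2(F)=0$. So we need only consider fields
containing $\xi_p$.

\begin{proposition}\label{pr:frat}
    Let $G$ be a pro-$p$-group with $H=\Phi(G)\ne1$. Let $T_0$ be the
    $T$-group of a minimal free pro-$p$ presentation $S\to G$, and
    define $T$ by \eqref{eq:ex}. Then $T$ is admissible and not
    realizable. If $T\st\lambda$ is realizable, then
    $\dim H^1(H)\le(1+\lambda)^2$.
\end{proposition}

\begin{proof}
    Lemma~\ref{le:nec} with $\theta=1$ shows that $T_0$ is admissible.
    By Lemma~\ref{le:fox}(4), $X_0^G=V_0$ and $H^1(G,X_0)=0$.

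    Suppose that $T\st\lambda\simeq T_{E/F}$ with $\xi_p\in F$. By
    \eqref{eq:coh} and Lemma~\ref{le:fox}, $V_0$ has codimension
    $1+\lambda$ in $H^1(F)$, and the kernel of $H^2(F)\to H^2(E)$ is
    $H^1(H)$. Elements of $V_0$ vanish on $H$, so $V_0H^1(F)=0$. As
    $H^2(F)$ is spanned by products, the inequality follows.

    Now let $\lambda=0$. Then $H^2(F)$ is spanned by $c^2$, which must
    be nonzero and vanish over $E$. This forces $p=2$. A product of
    two classes equals $c^2$ if neither lies in $V_0$, and is zero
    otherwise. From $[-1]c=c^2$ we get $[-1]\notin V_0$. Hence
    $[-1]^2$ vanishes over $E$, and $E$ is not formally real. If
    $[x]\in V_0$, then $[-x][1+x]=0$ gives $[1+x]\in V_0$. The
    elements with class in $V_0$ therefore form an ordering of $F$.

    It follows that $G_F$ contains an involution outside $G_E$. So
    $T_0$ contains an involution $\sigma$ with nontrivial image
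    $\bar\sigma\in G$. The preimage $U\subset S$ of $\st{\bar\sigma}$
    is free, so $U\to\st{\bar\sigma}$ lifts to $U\to\Z/4$. This lift
    factors through the image of $U$ in $T_0$ and sends $\sigma$ to a
    generator, a contradiction.
\end{proof}

Next let $G=\Z/p\times(\Z/p)^\Ic$, with $\Ic$ a nonempty ordered set.
Choose a prime $\ell\equiv1+p\bmod p^2$ and a henselian field $F_0$
with residue field $\F_\ell$ and value group $\Z^{(\Ic)}$. By
\cite{Wad}, $H^1(F_0)$ has a basis consisting of $e=[\xi_p]$ and
classes $a_i$, $i\in\Ic$; the products $ea_i$ and $a_ia_j$, $i<j$,
form a basis of $H^2(F_0)$; and $e^2=0$. The maximal elementary
abelian $p$-extension $E_0$ of $F_0$ has group $G$.

\begin{proposition}\label{pr:elem}
    Let $a$ be one of the $a_i$, let $H\subset G$ be its kernel, and
    let $T_0=T_{E_0/F_0}$. Then the admissible group \eqref{eq:ex} is
    not realizable.
\end{proposition}

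\begin{proof}
    Suppose that $T\simeq T_{E/F}$ with $\xi_p\in F$. By
    \eqref{eq:coh} and Lemma~\ref{le:fox}(4),
    \begin{equation*}
        H^1(F)=V_0\oplus\Fp c,\qquad
        H^2(F)\supset H^2(F_0)\oplus H^1(H).
    \end{equation*}
    Elements of $V_0=H^1(F_0)$ multiply as they do over $F_0$. For
    $v\in V_0$ the product $vc$ lies in $H^1(H)$, and it vanishes
    exactly when $v\in\Fp a$.

    \emph{The case $p=2$}. For $v\in V_0$ we have $[-1]v=v^2=ev$, so
    $[-1]+e$ annihilates $V_0$. The annihilator of $e$ in $H^1(F)$ is
    $\{0,e\}$, and $ea\ne0$. Hence $[-1]=e$ and $c^2=ec$. We obtain
    \begin{equation*}
        (a+c)(a+e)=ec=(c+e)e.
    \end{equation*}
    By the common slot theorem \cite[Theorem III.4.13]{Lam} there is a
    class $t$ with $(a+c)t=ec=(c+e)t$. Write $t=t_0+jc$ with
    $t_0\in V_0$. The second equality gives $et_0=0$ and $t_0c=ec$, so
    $t_0=e$. Then $(a+c)t$ has component $ae\ne0$ in $H^2(F_0)$, which
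    contradicts the first equality.

    \emph{The case $p>2$}. We argue in the style of Ware's
    computations with rigid elements \cite{War}. Put
    $A=\Fp a+\Fp c$. The kernel of $\bigwedge^2H^1(F)\to H^2(F)$ is
    spanned by $a\wedge c$. So two classes with zero product are
    dependent or both lie in $A$. The Steinberg relation now gives:
    \begin{itemize}
        \item[$(*)$] if $[y]-[z]\notin A$, then $y\pm z\ne0$, and
        $[y\pm z]$ lies on the affine line through $[y]$ and $[z]$.
    \end{itemize}
    By the Merkurjev--Suslin theorem there is also an $x\in F$ such
    that $[x]$ and $[1-x]$ form a basis of $A$. The element $x^{-1}$
    has the same property.

    Let $\eta\in F$ be any primitive $p$th root of unity. We claim
    that $[\eta]\notin A$. By Albert's criterion \cite{A}, $a[\eta]=0$
    if and only if $a$ lifts to a character $G_F\to\Z/p^2$. Such a
    character factors through $T$. Its restriction to $T_0$ would give
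    $ae=0$ over $F_0$, which is false. This proves the claim.

    By $(*)$ there are $s,t\in\Fp$ with
    \begin{equation*}
        [1-\eta]=s[\eta],\qquad [x-\eta]=t[x]+(1-t)[\eta].
    \end{equation*}
    Call $\eta$ \emph{small} if $s=0$. If $s\ne0$, apply $(*)$ to
    $x-\eta=(1-\eta)-(1-x)$. Since $[x]$, $[1-x]$ and $[\eta]$ are
    independent, we find $t=0$ and $s=1$, and then $\eta^{-1}$ is
    small. So small roots exist. If $\eta$ is small, the Steinberg
    relation for $(1-x)/(1-\eta)$ gives $[1-x][x-\eta]=0$, so
    $[x-\eta]\in A$ and $t=1$. Thus $[1-\eta/x]=0$. Replacing $x$ by
    $x^{-1}$ gives $[1-\eta x]=0$ as well.

    Now let $\eta$ and $\eta'$ be small. In the identity
    \begin{equation*}
        1-\eta\eta'=(1-\eta'x)+\eta'x(1-\eta/x)
    \end{equation*}
    the two terms have classes $0$ and $[\eta']+[x]\notin A$. By
    $(*)$, $\eta\eta'\ne1$ and $[1-\eta\eta']$ is a multiple of
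    $[\eta']+[x]$. It is also a multiple of $[\eta\eta']$, hence of
    $[\eta']$, and so it is zero. Thus the small primitive $p$th roots
    of unity form a nonempty set closed under multiplication, which is
    absurd.
\end{proof}

For the last example we use \cite[Theorem 1.3]{P}. It states that if
$\xi_p\in F$ and the maximal pro-$p$-quotient $G_F(p)$ is finitely
generated, then $G_F(p)$ with its cyclotomic character is of
\emph{elementary type}. The pairs $(\Gamma,\theta)$ of elementary type
are those obtained by finitely many free pro-$p$-products and
semidirect products $\Z_p(\theta)\rtimes\Gamma_1$ from the following:
the trivial group; $\Z_p$ with any character into $1+p\Z_p$; for
$p=2$, the group $\Z/2$ with the sign character; and the pairs of
finite extensions of $\Q_p(\xi_p)$.

\begin{lemma}\label{le:et}
    Let $(\Gamma,\theta)$ be of elementary type, $V\subset
    H^1(\Gamma)$ a subspace, and $\Delta$ the common kernel of its
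    elements. Then the kernel of $H^2(\Gamma)\to H^2(\Delta)$ is
    $VH^1(\Gamma)$.
\end{lemma}

\begin{proof}
    First, each element of $H^1(\Gamma)$ lifts to a crossed
    homomorphism $\Gamma\to\Z_p(\theta)$. This is clear for the cyclic
    groups, is Kummer theory for local fields, and is inherited by
    both kinds of product.

    The kernel plainly contains $VH^1(\Gamma)$. We prove the converse
    by induction, and may assume $V\ne0$. For the initial pairs,
    either $H^2(\Gamma)=0$, or $H^2(\Gamma)$ has dimension one and the
    cup product is nondegenerate. Then $VH^1(\Gamma)=H^2(\Gamma)$. For
    a free product, cohomology in positive degrees is the direct
    product of that of the factors, and we apply the induction
    hypothesis to the restrictions of $V$.

    Let $\Gamma=\Z_p(\theta)\rtimes\Gamma_1$, and let $t$ be the first
    coordinate modulo $p$. Then
    $H^i(\Gamma)=H^i(\Gamma_1)\oplus tH^{i-1}(\Gamma_1)$. If $V$
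    contains a class $t+\chi$ with $\chi\in H^1(\Gamma_1)$, replace
    the complement $\Gamma_1$ by the graph of a crossed homomorphism
    lifting $-\chi$. So we may assume that $t\in V$ or
    $V\subset H^1(\Gamma_1)$. In both cases
    $\Delta_1=\Delta\cap\Gamma_1$ is the common kernel in $\Gamma_1$
    of $V_1=V\cap H^1(\Gamma_1)$.

    Suppose that $\alpha+t\chi$ vanishes on $\Delta$, where
    $\alpha\in H^2(\Gamma_1)$ and $\chi\in H^1(\Gamma_1)$. Then
    $\alpha$ vanishes on $\Delta_1$, so
    $\alpha\in V_1H^1(\Gamma_1)$. If $t\in V$ we are done. Otherwise
    $\Delta=\Z_p(\theta)\rtimes\Delta_1$, so $\chi$ vanishes on
    $\Delta_1$ and lies in $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
    (1). If $|G|>p$, apply Proposition~\ref{pr:frat} or
    Proposition~\ref{pr:elem}. If $G=1$, use that every free
    pro-$p$-group is an absolute Galois group in characteristic zero
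    \cite[Lemma A.4]{BLMS}.

    Let $|G|=p$. By \cite[Proposition A.1 and its proof]{BLMS}, a
    $T$-group over $G$ is determined by invariants $t_1,\dots,t_p$ and
    $u$. For $i\ge2$, $t_i$ counts the Jordan blocks of size $i$ in
    $N$. For $\sigma\in T\setminus N$, $u$ is the largest $i\le p$
    with $\sigma^p\in N^{(\sigma-1)^{i-1}}$. By
    \cite[Theorem A.2]{BLMS}, every $T$ is realizable if $p=2$, while
    for $p>2$ realizability depends only on $u,t_2,\dots,t_{p-1}$.
    These invariants agree for $T$ and $T\st\kappa$. If $T$ is
    admissible, then $T\st\kappa$ is realizable for large $\kappa$ by
    Theorem~\ref{th:1}, and hence so is $T$.

    (2). Apply Proposition~\ref{pr:frat} to $G=(\Z/p^2)^\kappa$. Here
    $w(T)$ and $\dim H^1(H)$ both equal $\kappa$.

    (3). By \cite{ART} for $p=2$ and \cite{Ti} for $p>2$, there is a
    division algebra of exponent $p$ which is a crossed product for an
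    extension $E_1/F_1$ with group $G$, and which is not a tensor
    product of algebras of degree $p$. Let
    $\alpha\in H^2(G,E_1^\times)$ be its class. Each element of the
    subgroup generated by $H^2(G,\Z)\cup F_1^\times$ is represented by
    a tensor product of cyclic algebras of degree $p$, one for each
    element of a basis of $H^1(G)$. Such a product has degree $|G|$,
    so $\alpha$ is not in this subgroup.

    Choose an exact sequence $0\to L_0\to P_1\to P_0\to\Z/p\to0$ with
    the $P_i$ finitely generated free $\Z G$-modules. Its class pulls
    back to an element $\alpha_0\in H^2(G,L_0)$ killed by $p$. Since
    $p\alpha=0$, the class $\alpha$ comes from
    $\Ext^2_{\Z G}(\Z/p,E_1^\times)$. Hence some $G$-map
    $L_0\to E_1^\times$ sends $\alpha_0$ to $\alpha$. By
    \cite[Lemma 0.6]{CS}, $L_0$ embeds in a lattice $L$ such that
    $H^1(H,L)=0$ for all $H\subset G$ and $L/L_0$ is a permutation
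    lattice. By Hilbert 90 our map extends to $L$.

    The image of $\alpha_0$ in $H^2(G,L)$ is the Bockstein of a class
    $\beta\in H^1(G,L/pL)$. We have $\beta\notin H^1(G)(L/pL)^G$.
    Indeed $L^G$ maps onto $(L/pL)^G$, so otherwise $\alpha$ would lie
    in the subgroup generated by $H^2(G,\Z)\cup F_1^\times$.

    Let $T_0$ be the $T$-group of a minimal free pro-$p$ presentation
    of $G$, and put $T=(L/pL)^\vee\rtimes T_0$. This group is finite.
    Adding $L\otimes D$ to a lift of $T_0$ gives a lift of $T$,
    because $(L\otimes D)^H=L^H\otimes D$ is divisible. For every $n$
    the module $X=X(T\st n)$ has $L/pL$ as a summand, so
    \begin{equation*}
        H^1(G,X)\ne H^1(G)X^G.
    \end{equation*}
    Suppose that $T\st n\simeq T_{E/F}$ with $n$ finite and
    $\xi_p\in F$. Then $G_F(p)$ is finitely generated, and $T\st n$ is
    the $T$-group of $G_F(p)\to G$. By \cite[Theorem 1.3]{P},
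    Lemma~\ref{le:et} and Lemma~\ref{le:fox}(4), we get
    $H^1(G,X)=H^1(G)X^G$, a contradiction.
\end{proof}

\end{document}
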